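\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{defn}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\otp}{\mathrm{otp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Cd}{\mathrm{Cd}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\NS}{{\sf NS}_{\omega_1}}
\newcommand{\PFA}{{\sf PFA}}
\newcommand{\SRP}{{\sf SRP}}
\newcommand{\MM}{{\sf MM}}
\newcommand{\MA}{{\sf MA}_{\aleph_1}}
\newcommand{\FA}{{\sf FA}^{++}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}

\title{{\sf PFA}, saturation and the definability of the nonstationary ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

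\begin{abstract}
Starting from a supercompact cardinal, we force the nonstationary ideal on $\omega_1$ to be both saturated and $\Pi_1$-definable in a subset of $\omega_1$, while $\MM^{++}$ holds for all stationary set preserving partial orders which do not increase $\boldsymbol{\delta}^1_2$. In particular $\PFA^{++}$, $\SRP$ and $\MM^{++}(\mathfrak c)$ hold. This answers a question of Hoffelner, Larson, Schindler and Wu. We also determine which subsets of $\omega_1$ can serve, together with a real, as the parameter.
\end{abstract}

\section{Introduction}

Nonstationarity of a subset of $\omega_1$ is witnessed by a club, and so is a $\Sigma_1$ property over $H_{\aleph_2}$. Whether stationarity can have witnesses too, that is, whether $\NS$ can be $\Pi_1$-definable over $H_{\aleph_2}$ with parameters, depends on the forcing axioms assumed. It cannot under Woodin's axiom $(*)$, or under Bounded Martin's Maximum with a Woodin cardinal \cite{HLSW1}, or under Martin's Maximum (a theorem of Schindler and Sun reported in \cite{HLSW2}).

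There are two lines of positive results. Hoffelner \cite{H1,H2} built models in which $\NS$ is saturated and $\Pi_1$-definable, and $\MA$ was added to this combination in \cite{HLSW1}. Hoffelner, Larson, Schindler and Wu \cite{HLSW2} obtained $\Pi_1$-definability together with $\PFA$. Their coding relies on a failure of Canonical Function Bounding, which is a consequence of saturation. They asked whether $\PFA$ and $\Pi_1$-definability are jointly consistent with saturation, or at least with Canonical Function Bounding. We show that they are.

\begin{thm}\label{main}
Let $\delta$ be supercompact. In some semi-proper forcing extension, $\PFA$ holds, $\NS$ is saturated, and $\NS$ is $\Pi_1$-definable over $H_{\aleph_2}$ in a subset of $\omega_1$.
\end{thm}

Much more than $\PFA$ holds in the extension. For a partial order $\bbQ$, let $\FA(\bbQ)$ say that, given $\aleph_1$ many dense sets and $\aleph_1$ many names for stationary subsets of $\omega_1$, some filter on $\bbQ$ meets the dense sets and interprets the names as stationary sets. Thus $\MM^{++}$ asserts $\FA(\bbQ)$ for all stationary set preserving $\bbQ$.

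\begin{thm}\label{main2}
The extension in Theorem \ref{main} can be chosen to satisfy the following.
\begin{enumerate}
\item $\FA(\bbQ)$ holds for every stationary set preserving $\bbQ$ which does not increase $\boldsymbol{\delta}^1_2$. In particular $\PFA^{++}$, $\MM^{++}(\mathfrak c)$ and the Strong Reflection Principle $\SRP$ hold.
\item $\FA(\bbQ)$ holds for every $\bbQ$ which forces the $H_{\aleph_2}$ of its ground model to be $\Sigma_1$-elementary in that of its extension.
\item For each $A\subseteq\omega_1$, the ideal $\NS$ is $\Pi_1$-definable over $H_{\aleph_2}$ from $A$, $\omega_1$ and some real if and only if $A$ is not constructible from a real.
\end{enumerate}
\end{thm}

Both theorems follow from Theorems \ref{detail} and \ref{param} below. The class in (2) is as large as possible, since the forcing axiom for $\bbQ$ below each condition implies the stated elementarity \cite{Bagaria}. By (3), any stationary, co-stationary set is a parameter once a suitable real is adjoined. The word ``semi-proper'' cannot be replaced with ``proper'' (Remark \ref{notproper}).

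Here is an outline. As in \cite{HLSW2}, the parameter is a generic partition of $\omega_1$, and a stationary set is certified by an ordinal in the tilde of a set. In \cite{HLSW2}, unwanted certificates are excluded by keeping the whole iteration proper, which is not an option here. We instead require a certifying ordinal $\lambda$ to have two closure properties. The first is that the reals coded below $\lambda$ push $\boldsymbol{\delta}^1_2$ up to $\lambda$. Forcings which do not increase $\boldsymbol{\delta}^1_2$ then create no such $\lambda$ above the old $\omega_2$. This leaves the limit stages of countable cofinality, where, as Ketchersid, Larson and Zapletal \cite{KLZ} point out, the increase of $\boldsymbol{\delta}^1_2$ in the usual iterations for saturation has to take place. The second closure property, a local form of $\mathfrak b>\aleph_1$, deals with these stages. We show that at such a stage it fails for every ordinal above the supremum of the earlier $\omega_2$'s.

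We do not address Question 2 of \cite{HLSW1}, which asks whether one Woodin cardinal suffices for the version of Theorem \ref{main} with ${\sf BPFA}$ in place of $\PFA$.

\section{A coding machinery}

A \emph{real} is a subset of $\omega$. In the expression $(\omega_1^+)^{L[x]}$, the ordinal $\omega_1$ is that of the ambient universe. Put
\[u_2=\sup\{(\omega_1^+)^{L[x]} : x\subseteq\omega\}.\]
Then $u_2\le\omega_2$, and if all reals have sharps then $u_2=\boldsymbol{\delta}^1_2$.

For $\gamma\in[\omega_1,\omega_2)$, let $f_\gamma(\nu)=\otp(e[\nu])$ for $\nu<\omega_1$, where $e\colon\omega_1\to\gamma$ is a bijection. Up to agreement on a club, $f_\gamma$ is independent of $e$. Following \cite{Woodin,size}, for $S\subseteq\omega_1$ we let $\tilde S$ be the set of $\gamma\in[\omega_1,\omega_2)$ such that $f_\gamma(\nu)\in S$ for club many $\nu$. Equivalently, $\otp(a)\in S$ for club many $a\in[\gamma]^\omega$.

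\begin{lemma}\label{closed}
If $C\subseteq\omega_1$ is club, then $\tilde C$ is closed in $\omega_2$.
\end{lemma}

\begin{proof}
Let $\gamma<\omega_2$ be a limit point of $\tilde C$, and let $X\prec H_{\aleph_3}$ be countable with $C,\gamma\in X$. The set $\tilde C\cap X\cap\gamma$ is cofinal in $X\cap\gamma$, and $\otp(X\cap\beta)\in C$ for each of its members $\beta$. Hence $\otp(X\cap\gamma)\in C$.
\end{proof}

Call $g\colon\omega_1\to\omega_1$ \emph{splitting} if each set $A_\alpha=g^{-1}[\{\alpha\}]$ is stationary. The following notions are relative to a splitting $g$. A set $B\subseteq\omega_1$ is \emph{coded at} $\gamma\in(\omega_1,\omega_2)$ if
\[g(\nu)\in B\iff f_\gamma(\nu)\in A_0\qquad\text{for club many }\nu<\omega_1.\]
This is the coding behind Woodin's $\psi_{AC}$ \cite{Woodin}, and a variant of the one in \cite{HLSW2}. If $B$ is coded at $\gamma$, then
\begin{equation}\label{decode}
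B=\{\alpha<\omega_1 : A_\alpha\cap f_\gamma^{-1}[A_0]\text{ is stationary}\}.
\end{equation}
For $\lambda\le\omega_2$, let $\Cd(\lambda)$ be the collection of sets coded at ordinals below $\lambda$.

\begin{defn}\label{good}
An ordinal $\lambda\in(\omega_1,\omega_2]$ is \emph{good} if the following hold for all $\gamma\in[\omega_1,\lambda)$.
\begin{enumerate}
\item[(G1)] For some real $x\in\Cd(\lambda)$, there is a bijection from $\omega_1$ to $\gamma$ in $L[x]$.
\item[(G2)] For each countable $a\subseteq[\omega_1,\gamma)$ there are $B\in\Cd(\lambda)$ and $h\colon\gamma\to\omega$ in $L[B]$ such that, for club many $\nu$, the set $\{\xi\in a : g(f_\xi(\nu))=h(\xi)\}$ is finite.
\end{enumerate}
A set $S\subseteq\omega_1$ is \emph{certified at} $\lambda<\omega_2$ if $\lambda$ is good, $S\in\Cd(\lambda)$ and $\lambda\in\tilde S$. It is \emph{certified} if it is certified at some $\lambda$. The function $g$ is \emph{sound} if it is splitting and every certified set is stationary.
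\end{defn}

By (G1), every good ordinal is at most $u_2$. Condition (G2) passes from $a$ to its subsets. So, given a bijection $e\colon\omega_1\to\gamma$, it suffices to check it for the $\aleph_1$ many sets $e[\alpha]\setminus\omega_1$, $\alpha<\omega_1$. It follows that if $\omega_2$ is good, then club many $\lambda<\omega_2$ are good.

\begin{lemma}\label{abs}
Let $g$ be splitting.
\begin{enumerate}
\item The collection of certified sets is $\Sigma_1$-definable over $H_{\aleph_2}$ in $g$.
\item Let $V[G]$ be a stationary set preserving extension and let $\lambda\le\omega_2^V$. Then $V$ and $V[G]$ agree on $\Cd(\lambda)$ and on whether $\lambda$ is good. If $\lambda<\omega_2^V$, they also agree on which sets are certified at $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), quantify existentially over $\lambda$ and a sequence of bijections $e_\gamma\colon\omega_1\to\gamma$ for $\omega_1\le\gamma\le\lambda$. By the remark above, all remaining universal quantifiers can be bounded. Containing a club is $\Sigma_1$ in $\omega_1=\mathrm{dom}(g)$. By condensation, ``$h\in L[B]$'' is $\Sigma_1$ over $H_{\aleph_2}$. Since $H_{\aleph_2}$ satisfies Collection, the resulting statement is $\Sigma_1$.

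For (2), use bijections and canonical functions from $V$ for the ordinals below $\omega_2^V$. By (\ref{decode}), a set coded in $V[G]$ at such an ordinal belongs to $V$. So all the witnesses $x$, $B$, $h$ in Definition \ref{good} lie in $V$. The rest of the definition only asks whether certain subsets of $\omega_1$ in $V$ contain clubs, and on this the two models agree.
\end{proof}

Let $\Col(\omega_1,\omega_1)$ add a function from $\omega_1$ to $\omega_1$ by countable initial segments.

\begin{lemma}\label{base}
If $g$ is $\Col(\omega_1,\omega_1)$-generic over $V$, then $g$ is sound in $V[g]$.
\end{lemma}

\begin{proof}
Let $\alpha<\omega_1<\gamma$, and let $p$ force that $\dot C\subseteq\omega_1$ is club and that $\dot e\colon\omega_1\to\gamma$ is a bijection. Take a countable $X\prec H_\theta$ containing these objects, with $\theta$ large, and put $\nu=X\cap\omega_1$. The union $q$ of an $X$-generic sequence below $p$ has domain $\nu$ and forces $\nu\in\dot C$ and $\dot e[\nu]=X\cap\gamma$. As $\otp(X\cap\gamma)>\nu$, we can extend $q$ to take the value $\alpha$ at $\nu$ and either of the values $0,1$ at $\otp(X\cap\gamma)$. So in $V[g]$ both $A_\alpha\cap f_\gamma^{-1}[A_0]$ and $A_\alpha\setminus f_\gamma^{-1}[A_0]$ are stationary. Thus $g$ is splitting and no set is coded, so no set is certified.
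\end{proof}

\begin{lemma}\label{step}
Suppose that $g$ is sound and that $V[G]$ is a stationary set preserving extension with $u_2^{V[G]}\le\omega_2^V$. Then $g$ is sound in $V[G]$, provided that one of the following holds.
\begin{enumerate}
\item[(a)] In $V$, $\tilde C$ is unbounded in $\omega_2$ for every club $C\subseteq\omega_1$.
\item[(b)] Stationary subsets of $[\omega_2^V]^\omega$ from $V$ remain stationary in $V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be certified at $\lambda$ in $V[G]$. Then $\lambda\le\omega_2^V$, and so $S\in V$ by Lemma \ref{abs}. It suffices to see that $S$ is stationary in $V$. If $\lambda<\omega_2^V$, then $S$ is certified in $V$ and we are done. Suppose that $\lambda=\omega_2^V$.

Under (a), Lemma \ref{closed} in $V[G]$ gives $\lambda\in\tilde C$ for each club $C\subseteq\omega_1$ in $V$. Since $\lambda\in\tilde S$, the set $S$ meets $C$.

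Under (b), the set $\{a\in[\lambda]^\omega:\otp(a)\notin S\}^V$ is nonstationary in $V[G]$, and hence in $V$. So in $V$ there is $F\colon[\omega_2]^{<\omega}\to\omega_2$ such that every countably infinite set closed under $F$ has ordertype in $S$. Every ordinal in $(\omega_1,\omega_2)$ which is closed under $F$ is then in $\tilde S$. By Lemma \ref{abs}, $V$ also satisfies that $\omega_2$ is good and that $S\in\Cd(\omega_2)$. Hence in $V$ the set $S$ is certified at club many ordinals, and it is stationary by soundness.
\end{proof}

A partial order has the \emph{covering property} if it forces every countable set of ordinals to be contained in a set which belongs to the ground model and is countable there. Proper forcings have this property, as do forcings which add no $\omega$-sequences of ordinals. The next lemma goes back, for proper forcings, to Foreman and Magidor \cite{FM}. To our knowledge the version for the covering property is due to Woodin, who calls such forcings weakly proper \cite{Woodin}. We give a proof.

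\begin{lemma}\label{cover}
Suppose that every set has a sharp and that $\bbQ$ has the covering property. Then $\bbQ$ does not change $u_2$.
\end{lemma}

\begin{proof}
Note that $\bbQ$ preserves $\omega_1$. Let $G$ be generic and let $x=\dot x^G$ be a real, where $\dot x$ is a nice name. We may assume that $\bbQ\subseteq\kappa$ for an infinite cardinal $\kappa$. Let $B\subseteq\kappa$ be a set in $V$ which codes $\bbQ$ and $\dot x$. Work in $V[G]$. Fix a regular $\theta>\max(\kappa,\omega_2)$, let $\langle c_i:i<\theta\rangle$ list the Silver indiscernibles for $B$ between $\kappa$ and $\theta$, and put $d=(c_{\omega_1}^+)^{L[B]}$.

For countable $a\subseteq\kappa$, let $H(a)$ be the Skolem hull of $a\cup\{c_i:i<\theta\}$ in $(L_\theta[B],\in,B,\kappa)$. By remarkability, $H(a)\cap L_{c_i}[B]$ is countable for each $i<\omega_1$. Also $c_{\omega_1}=\sup_{i<\omega_1}c_i$. So the transitive collapse maps $H(a)$ onto $L_\theta[B_a]$ for a bounded $B_a\subseteq\omega_1$, and it sends $c_{\omega_1}$ to $\omega_1$. Therefore
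\[\otp(H(a)\cap d)=(\omega_1^+)^{L[B_a]}.\]
Each $H(a)$ contains only countably many subsets of $\bbQ$. Closing off in $\omega$ steps, we find a countable $a$ such that $G\cap a$ meets every dense subset of $\bbQ$ in $H(a)$. Then $x$ belongs to a generic extension of $L[B_a]$ by the collapse of $\bbQ$, a partial order on a bounded subset of $\omega_1$. Now cover $a$ by a set $b\subseteq\kappa$ which is countable in $V$. Then
\[(\omega_1^+)^{L[x]}\le(\omega_1^+)^{L[B_a]}=\otp(H(a)\cap d)\le\otp(H(b)\cap d)=(\omega_1^+)^{L[B_b]}.\]
The last ordinal is at most $u_2^V$, since $B_b$ is coded by a real of $V$.
\end{proof}

The following fact is also standard.

\begin{lemma}\label{small}
If $|\bbQ|\le\aleph_2$ and $\bbQ$ preserves $\omega_1$, then $\bbQ$ has the covering property.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $\dot c\colon\omega\to\omega_2^V$ to be cofinal. For each $q\le p$, there are $\aleph_2$ many pairs $(n,\beta)$ such that some extension of $q$ forces $\dot c(n)=\beta$. So we can choose such a pair $t_{q,\alpha}$ for all $q\le p$ and $\alpha<\omega_1$, with all choices distinct. By density, $p$ forces that the partial map $t_{q,\alpha}\mapsto\alpha$ sends the graph of $\dot c$ onto $\omega_1$. This is impossible, so $\omega_2^V$ keeps uncountable cofinality.

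It follows that in $V[G]$ each countable subset of $\bbQ$ is covered by a set of size $\aleph_1$ in $V$, and hence by a countable set in $V$. Given a name for an $\omega$-sequence of ordinals, cover in this way countably many conditions in $G$ which decide its values. The values decided by members of the covering set form a countable set in $V$.
\end{proof}

We turn to the existence of certificates. A set $E\subseteq[H_\theta]^\omega$ is \emph{projective stationary} if $\{X\in E:X\cap\omega_1\in T\}$ is stationary for each stationary $T\subseteq\omega_1$. We use Todorcevic's $\SRP$ in the form given by Feng and Jech \cite{FJ}: for regular $\theta\ge\omega_2$, each projective stationary subset of $[H_\theta]^\omega$ contains a continuous $\in$-chain of elementary submodels of length $\omega_1$. The following facts are proved in \cite{FJ}.
\begin{itemize}
\item $\SRP$ follows from the forcing axiom for the partial orders which shoot such chains by initial segments. These preserve stationary subsets of $\omega_1$ and add no $\omega$-sequences.
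\item $\SRP$ implies that $\NS$ is saturated.
\item $\SRP$ implies that for each stationary $E\subseteq[H_\theta]^\omega$ there is $Z\supseteq\omega_1$ of size $\aleph_1$ such that $E\cap[Z]^\omega$ is stationary in $[Z]^\omega$.
\end{itemize}

\begin{thm}[Woodin {\cite[Section 3.1]{Woodin}}]\label{woodin}
Suppose that $\NS$ is saturated and that $\mathcal P(\omega_1)^\#$ exists. Then $u_2=\omega_2$, and every club subset of $\omega_1$ contains a club constructible from a real. Moreover, the transitive collapse of each countable $X\prec H_{\aleph_2}$ is generically iterable by its nonstationary ideal.
\end{thm}

The next lemma is a form of the known derivation of $\psi_{AC}$ from reflection.

\begin{lemma}\label{srp}
Assume $\SRP$, and let $T_\nu$ $(\nu<\omega_1)$ be stationary subsets of $\omega_1$. Then for stationarily many $\gamma<\omega_2$ we have $f_\gamma(\nu)\in T_\nu$ for club many $\nu$.
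\end{lemma}

\begin{proof}
Write $X\sqsubset Y$ if $X\subseteq Y$, $X\cap\omega_1=Y\cap\omega_1$ and $X\cap\omega_2\ne Y\cap\omega_2$. For elementary submodels this implies that $Y\cap\omega_2$ end-extends $X\cap\omega_2$. Let $E_0$ be the set of countable $X\prec H_{\aleph_3}$ for which there is no countable $Y\prec H_{\aleph_3}$ with $X\sqsubset Y$. If $E_0$ were stationary, it would reflect to some $Z\supseteq\omega_1$ of size $\aleph_1$. There would then be a countable $Y\prec H_{\aleph_3}$ meeting $\omega_2\setminus Z$ with $Y\cap Z\in E_0$, although $Y\cap Z\sqsubset Y$. So $E_0$ is nonstationary.

Let $\theta$ be large and regular, and let $X\prec H_\theta$ be countable. Then $X\cap H_{\aleph_3}\sqsubset Y_0$ for some countable $Y_0\prec H_{\aleph_3}$. Pick $\xi\in(Y_0\cap\omega_2)\setminus X$ and put
\[Y=\{F(\xi):F\in X\text{ is a function with domain }\omega_2\}.\]
Then $Y\prec H_\theta$. Also $X\sqsubset Y$, because each $F\colon\omega_2\to\omega_1$ in $X$ belongs to $Y_0$. Repeating this step gives a continuous $\sqsubset$-chain $\langle X_i:i<\omega_1\rangle$ starting with $X$. The ordinals $\otp(X_i\cap\omega_2)$ form a club, so one of them lies in $T_{X\cap\omega_1}$.

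Consequently, for each club $D\subseteq\omega_2$, the set of countable $N\prec H_{\aleph_3}$ with $D\in N$ and $\otp(N\cap\omega_2)\in T_{N\cap\omega_1}$ is projective stationary. Let $\langle N_\nu:\nu<\omega_1\rangle$ be a continuous $\in$-chain through it. Then $\gamma=\omega_2\cap\bigcup_\nu N_\nu$ belongs to $D$. For club many $\nu$ we have $N_\nu\cap\omega_1=\nu$ and $f_\gamma(\nu)=\otp(N_\nu\cap\omega_2)\in T_\nu$.
\end{proof}

\begin{lemma}\label{complete}
Assume $\SRP$, $\MA$ and $u_2=\omega_2$, and let $g$ be splitting. Then every stationary subset of $\omega_1$ is certified.
\end{lemma}

\begin{proof}
Every $B\subseteq\omega_1$ is coded: apply Lemma \ref{srp} with $T_\nu=A_0$ if $g(\nu)\in B$, and $T_\nu=A_1$ otherwise. So $u_2=\omega_2$ gives (G1) for $\lambda=\omega_2$.

For (G2), we may assume that $a\subseteq[\omega_1,\gamma)$ is infinite, and list it without repetition as $\langle\xi_n:n<\omega\rangle$. Let $y_\nu(n)$ be $g(f_{\xi_n}(\nu))$ if this ordinal is finite, and $0$ otherwise. By $\MA$, some $y\in\omega^\omega$ eventually strictly dominates each $y_\nu$. Take $h\colon\gamma\to\omega$ with $h(\xi_n)=y(n)$ for all $n$, and take $B\subseteq\omega_1$ with $h\in L[B]$. These witness (G2).

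Thus $\omega_2$ is good, and so are club many smaller ordinals. If $S$ is stationary, then $\tilde S$ is stationary in $\omega_2$ by Lemma \ref{srp}. Any large enough good member of $\tilde S$ certifies $S$.
\end{proof}

\section{The forcing iteration}

Our task is now to force the axioms while keeping $g$ sound. Fix a splitting $g$. The following property of the iterands will give us control of the inverse limits.

\begin{defn}\label{free}
A partial order $\bbP$ is \emph{free at} an ordinal $\mu$ if it forces $|\mu|=\aleph_1$ and there is a set $z$ with the following property. Whenever $\theta$ is a sufficiently large regular cardinal, $X\prec H_\theta$ is countable with $z\in X$, $p\in X\cap\bbP$ and $k<\omega$, some $q\le p$ forces
\[X[\dot G]\cap\omega_1=X\cap\omega_1\quad\text{and}\quad g(\otp(X[\dot G]\cap\mu))=k.\]
\end{defn}

This property implies semi-properness and is invariant under forcing equivalence. Note that $X[G]\cap\mu=e[X\cap\omega_1]$ for any bijection $e\colon\omega_1\to\mu$ in $X[G]$, so this set is not changed by a further semi-generic extension. It follows that a two-step iteration is free at $\mu$ if one of its steps is (forced to be) free at $\mu$ and the other is (forced to be) semi-proper.

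For a measurable cardinal $\mu$, let $E_\mu$ consist of the countable $N\subseteq V_\mu$ such that $\otp(N\cap\mu)\in C$ for every club $C\subseteq\omega_1$ in $N$. Let $K(\mu)$ be the set of continuous $\subseteq$-increasing sequences from $E_\mu$ of countable successor length, ordered by end-extension. This is a version of the usual forcing for Canonical Function Bounding.

\begin{lemma}\label{K}
Let $\mu$ be measurable. Then $K(\mu)$ is free at $\mu$, adds no reals and preserves stationary subsets of $[\omega_2^V]^\omega$. It forces $\mu\in\tilde C$ for every club $C\subseteq\omega_1$ in $V$.
\end{lemma}

\begin{proof}
Let $\theta$ be large, let $X\prec H_\theta$ be countable with $\mu,g\in X$, and let $k<\omega$. We use the standard end-extension argument (\cite[Lemma 1.1.21]{tower}, \cite[Lemma 2.1]{HLSW2}). Fix a normal measure $U\in X$ on $\mu$. If $X\subseteq Z\prec H_\theta$ is countable and $\eta\in\bigcap(U\cap Z)$, then
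\[Z'=\{F(\eta):F\in Z\text{ is a function with domain }\mu\}\]
is an elementary submodel containing $Z$. The set $Z'\cap\mu$ properly end-extends $Z\cap\mu$, and $Z'\cap H_{\aleph_2}=Z\cap H_{\aleph_2}$. Repeating this continuously $\omega_1$ times yields a club of ordertypes. So there is a countable $Y\prec H_\theta$ containing $X$ such that $Y\cap H_{\aleph_2}=X\cap H_{\aleph_2}$, and such that $\otp(Y\cap\mu)$ belongs to $A_k$ and to every club subset of $\omega_1$ in $X$. In particular $Y\cap V_\mu\in E_\mu$. Thus $E_\mu$ is cofinal in $[V_\mu]^\omega$, and the union of the generic chain is $V_\mu$.

Given $p\in X\cap K(\mu)$, take a descending sequence in $Y$ below $p$ which meets each dense set in $Y$. Its union, with $Y\cap V_\mu$ placed on top, is a $(Y,K(\mu))$-generic condition $q$ which decides every name for a real in $Y$. So no reals are added. As $Y\cap\omega_2=X\cap\omega_2$, stationary subsets of $[\omega_2^V]^\omega$ are preserved. The generic chain therefore has length $\omega_1$. Each ground model club $C$ belongs to a tail of its members, so $\mu\in\tilde C$. Finally, $q$ forces that $X[\dot G]\subseteq Y[\dot G]$ and that both models meet $\omega_1$ in $X\cap\omega_1$. Hence it forces $X[\dot G]\cap\mu=Y\cap\mu$, a set whose ordertype is in $A_k$.
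\end{proof}

We use Donder's Boolean-algebraic version of Shelah's revised countable support (RCS) iteration \cite{Shelah}, as presented in \cite{Fuchs,VAS}. An iteration is an increasing sequence of complete Boolean algebras $\bbB_\xi$, each a complete subalgebra of the later ones. A \emph{thread} is a sequence $p$ of nonzero elements $p(\xi)\in\bbB_\xi$ such that $p(\xi)$ is the projection of $p(\zeta)$ to $\bbB_\xi$ whenever $\xi<\zeta$. Threads are ordered coordinatewise. The \emph{inverse limit} is the completion of the set of all threads. The \emph{RCS limit} at $\eta$ uses the threads which are eventually constant, together with those for which some $p(\xi)$ forces $\cf(\eta)=\omega$. We need the following facts from \cite{Fuchs}.
\begin{itemize}
\item Inverse limits commute with passing to the quotients by a generic filter for an initial stage.
\item If each $\bbB_{\xi+1}/\dot G_\xi$ is forced to be semi-proper, then an iteration of length $\omega$ with $\bbB_0$ trivial has a semi-proper inverse limit. If moreover each $\bbB_{\xi+1}$ forces $|\bbB_\xi|\le\aleph_1$, then in an RCS iteration of any length all quotients $\bbB_\eta/\dot G_\xi$ are forced to be semi-proper.
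\item If $\eta>\omega$ is regular, each $\bbB_\xi$ with $\xi<\eta$ is $\eta$-c.c., and direct limits are taken at stationarily many $\xi<\eta$, then the direct limit at $\eta$ is $\eta$-c.c.
\end{itemize}

The next lemma is the key to the limit stages. It is related to the folklore fact that inverse limits tend to force {\sf CH}. The point is that the reals of the extension are enumerated using only $g$ and countably many canonical functions.

\begin{lemma}\label{fusion}
Let $\langle\bbB_n:n<\omega\rangle$ be an iteration with $\bbB_0$ trivial, and let $\langle\mu_n:n<\omega\rangle$ be ordinals such that each $\bbB_n$ forces $\bbB_{n+1}/\dot G_n$ to be free at $\mu_n$. Then the inverse limit forces that, for every $y\in\omega^\omega$, the set
\[\{\nu<\omega_1:g(f_{\mu_n}(\nu))=y(n)\text{ for all }n<\omega\}\]
is stationary.
\end{lemma}

\begin{proof}
Let $\bbT$ be the set of threads. Fix $p\in\bbT$, a $\bbT$-name $\dot y$ for an element of $\omega^\omega$, and a $\bbT$-name $\dot C$ for a club. For each $n$, fix a $\bbB_{n+1}$-name $\dot e_n$ for a bijection from $\omega_1$ to $\mu_n$, from which we compute $f_{\mu_n}$. Let $\theta$ be large. Let $X\prec H_\theta$ be countable and contain all these objects, the iteration, and names for the parameters $z$ of Definition \ref{free}. Put $\nu=X\cap\omega_1$, and let $\langle\nu_n:n<\omega\rangle$ be cofinal in $\nu$.

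We build a thread $q=\langle q_n:n<\omega\rangle$ and $\bbB_n$-names $\dot p_n$, starting with $q_0=1$ and $\dot p_0=\check p$, such that:
\begin{enumerate}
\item[(i)] $q_n$ forces $X[\dot G_n]\cap\omega_1=\nu$, $\dot p_n\in\check\bbT\cap X[\dot G_n]$ and $\dot p_n(n)\in\dot G_n$;
\item[(ii)] $q_{n+1}$ forces that $\dot p_{n+1}\le\dot p_n$, and that the thread $\dot p_{n+1}$ forces over $V$ both $\dot C\cap(\nu_n,\nu)\neq\emptyset$ and $\dot y(n)=k$, where $k=g(\otp(\dot e_n[\nu]))$.
\end{enumerate}
Given $q_n$ and $\dot p_n$, let $G_n$ be generic with $q_n\in G_n$, and let $p_n$ be the value of $\dot p_n$. Let $D\in X$ be the dense set of threads deciding both $\dot y(n)$ and the least member of $\dot C$ above $\nu_n$. The set $\{r(n):r\in D,\ r\le p_n\}$ belongs to $V$ and is dense below $p_n(n)$. So there is $r\in D$ with $r\le p_n$ and $r(n)\in G_n$, and by elementarity we can take $r\in X[G_n]$. The member of $\dot C$ decided by $r$ is then below $\nu$. Let $k$ be the value $r$ gives to $\dot y(n)$.

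Apply freeness in $V[G_n]$ to $X[G_n]$, the condition $r(n+1)/G_n$ and $k$. We get $s\le r(n+1)/G_n$ which is semi-generic for $X[G_n]$ and forces $g(\otp(\dot e_n[\nu]))=k$. Back in $V$, let $\dot p_{n+1}$ be a name for $r$ and $\dot s$ a name for $s$. Choose $q_{n+1}\in\bbB_{n+1}$ with projection $q_n$ such that $q_n$ forces $q_{n+1}/\dot G_n=\dot s$. Then (i) and (ii) are maintained.

We claim that $q$ forces each $\dot p_n$ into the generic filter on $\bbT$. Suppose that $r\le q$ forces $\dot p_n=\check t$. As $\dot p_n$ is a $\bbB_n$-name, $r(n)$ already forces this. For $m\ge n$, the condition $r(m)\le q_m$ forces $\dot p_m\le\check t$ and $\dot p_m(m)\in\dot G_m$, whence $r(m)\le t(m)$. So $r\le t$, which proves the claim. In particular $q\le p$. By (ii), $q$ forces that $\nu\in\dot C$ and that $g(f_{\mu_n}(\nu))=\dot y(n)$ for all $n$.
\end{proof}

Now let $\delta$ be supercompact. After forcing with $\Col(\omega_1,\omega_1)$, which preserves this, we may assume by Lemma \ref{base} that $g$ is sound in $V$. Fix a Laver function $R\colon\delta\to V_\delta$ \cite{Laver}. This means that for every set $x$ and cardinal $\chi\ge\delta$ there is an elementary $j\colon V\to M$ with critical point $\delta$ such that $j(\delta)>\chi$, ${}^\chi M\subseteq M$ and $j(R)(\delta)=x$. We define an RCS iteration $\langle\bbB_\xi:\xi\le\delta\rangle$, with $\bbB_0$ trivial, as follows.
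\begin{enumerate}
\item If $R(\xi)$ is a $\bbB_\xi$-name for a semi-proper partial order which forces $g$ to be sound, then $\dot\bbQ_\xi=R(\xi)$. Otherwise $\dot\bbQ_\xi$ is trivial.
\item $\mu_\xi$ is the least measurable cardinal above $|\bbB_\xi|$, $|\bbB_\xi*\dot\bbQ_\xi|$ and all $\mu_\zeta$ with $\zeta<\xi$.
\item $\bbB_{\xi+1}$ is the completion of $\bbB_\xi*\dot\bbQ_\xi*\dot K(\mu_\xi)$.
\end{enumerate}
By Lemma \ref{K} and the quoted facts, all quotients of the iteration are semi-proper, and $\bbB_\delta$ is a $\delta$-c.c.\ direct limit. Let $G$ be $\bbB_\delta$-generic and put $G_\xi=G\cap\bbB_\xi$. Then
\[\omega_2^{V[G_\xi]}<\mu_\xi<\omega_2^{V[G_{\xi+1}]}\quad\text{for all }\xi<\delta,\qquad\text{and}\qquad\omega_2^{V[G]}=\delta.\]
Also, $\bbB_\eta/G_\xi$ is free at $\mu_\xi$ whenever $\xi<\eta\le\delta$. For limit $\eta\le\delta$, put
\[\rho_\eta=\sup_{\xi<\eta}\mu_\xi=\sup_{\xi<\eta}\omega_2^{V[G_\xi]}.\]

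\begin{lemma}\label{limit}
If $\eta\le\delta$ is a limit ordinal, then no ordinal above $\rho_\eta$ is good in $V[G_\eta]$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\eta$ has countable cofinality in $V[G_\beta]$ for some $\beta<\eta$.} In $V[G_\beta]$, choose an increasing sequence $\langle\xi_n:n<\omega\rangle$ cofinal in $\eta$, with $\xi_0=\beta$. Below a condition in $G_\beta$ which forces $\cf(\eta)=\omega$, the RCS limit is the inverse limit. So $V[G_\eta]$ is an extension of $V[G_\beta]$ by the inverse limit of $\langle\bbB_{\xi_n}/G_\beta:n<\omega\rangle$, and Lemma \ref{fusion} applies to this iteration with the ordinals $\mu_{\xi_n}$.

Suppose that $\lambda>\rho_\eta$ is good in $V[G_\eta]$. Let $h$ witness (G2) for $\gamma=\rho_\eta$ and $a=\{\mu_{\xi_n}:n<\omega\}$. By Lemma \ref{fusion} with $y(n)=h(\mu_{\xi_n})$, there are stationarily many $\nu$ such that $g(f_\xi(\nu))=h(\xi)$ for all $\xi\in a$. This contradicts the choice of $h$.

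\emph{Case 2: otherwise.} Then every thread of the RCS limit which lies in $G_\eta$ is eventually constant. We check that $\eta$ has uncountable cofinality in $V[G_\eta]$. This is clear if its cofinality is $\omega_1$ in some earlier $V[G_\xi]$. If not, then $\cf^V(\eta)>\mu_\xi$ for all $\xi<\eta$. So $\eta$ is regular in $V$, and $|\bbB_\xi|<\eta$ for all $\xi<\eta$. Direct limits are taken at all stages of cofinality $\omega_1$, and at $\eta$. Hence $\bbB_\eta$ is $\eta$-c.c., and $\eta$ stays regular.

A name for a real is decided by countably many threads in $G_\eta$, and these all come from a single $G_\xi$ with $\xi<\eta$. So each real of $V[G_\eta]$ appears at an earlier stage, and $u_2^{V[G_\eta]}\le\rho_\eta$. By (G1), no larger ordinal is good.
\end{proof}

\begin{lemma}\label{sound}
For every $\eta\le\delta$, $g$ is sound in $V[G_\eta]$.
\end{lemma}

\begin{proof}
We use induction on $\eta$. The function $g$ remains splitting, since the iteration is semi-proper. At a successor stage, $\bbQ_\xi$ preserves soundness by its choice, and $K(\mu_\xi)$ preserves it by Lemmas \ref{K} and \ref{step}(b).

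Let $\eta$ be a limit, and let $S$ be certified at $\lambda$ in $V[G_\eta]$. By Lemma \ref{limit}, $\lambda\le\rho_\eta$. It suffices to show that $S$ is a stationary set in some $V[G_\xi]$ with $\xi<\eta$. If $\lambda<\rho_\eta$, choose $\xi<\eta$ with $\lambda<\omega_2^{V[G_\xi]}$. Then $S$ is certified in $V[G_\xi]$ by Lemma \ref{abs}, and the induction hypothesis applies.

Suppose that $\lambda=\rho_\eta$. Since $S$ is coded below $\lambda$, Lemma \ref{abs} gives $\xi<\eta$ with $S\in V[G_\xi]$. Let $C\in V[G_\xi]$ be a club subset of $\omega_1$. By Lemma \ref{K}, $\mu_\zeta\in\tilde C$ for all $\zeta\in[\xi,\eta)$. So $\lambda\in\tilde C$ in $V[G_\eta]$, by Lemma \ref{closed}. As $\lambda\in\tilde S$, the set $S$ meets $C$.
\end{proof}

The following theorem gives Theorem \ref{main} and parts (1) and (2) of Theorem \ref{main2}.

\begin{thm}\label{detail}
The following hold in $W=V[G]$.
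\begin{enumerate}
\item $\FA(\bbQ)$ holds for every stationary set preserving $\bbQ$ which forces $g$ to be sound.
\item $\FA(\bbQ)$ holds for every stationary set preserving $\bbQ$ which does not increase $u_2$, and for every $\bbQ$ which forces $H_{\aleph_2}^W\prec_{\Sigma_1}H_{\aleph_2}$.
\item $\PFA^{++}$, $\MM^{++}(\mathfrak c)$ and $\SRP$ hold, $\NS$ is saturated, and every set has a sharp.
\item A subset of $\omega_1$ is stationary if and only if it is certified. Hence $\NS$ is $\Pi_1$-definable over $H_{\aleph_2}$ in $g$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{sound}, $g$ is sound in $W$. Every club $C\subseteq\omega_1$ in $W$ appears at some stage below $\delta$, so $\tilde C$ is unbounded in $\omega_2$ by Lemma \ref{K}. Lemma \ref{step}(a) now shows that in $W$:
\begin{equation}\label{safe}
\begin{gathered}
\text{every stationary set preserving $\bbQ$ which does not increase $u_2$}\\
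\text{forces $g$ to be sound.}
\end{gathered}
\end{equation}

We first prove (1) for semi-proper $\bbQ$, by the argument of Baumgartner and of \cite{FMS}. Let $D_i$ and $\dot S_i$ $(i<\omega_1)$ be dense sets and names for stationary sets. We may assume that the domain of $\bbQ$ is an ordinal. Choose a $\bbB_\delta$-name $\dot\bbQ$ for $\bbQ$ which is forced to denote a semi-proper order forcing $g$ to be sound; this is possible by mixing with the trivial order. Take $j\colon V\to M$ with $j(R)(\delta)=\dot\bbQ$, for a $\chi$ so large that $M$ computes these two properties of $\dot\bbQ$ correctly. Then $j(g)=g$, and in $M$ the algebra $j(\bbB_\delta)$ factors as $\bbB_\delta*\dot\bbQ*\dot{\mathbb R}$, where $\dot{\mathbb R}$ names a semi-proper order. For $H*H'$ generic over $W$ for $\bbQ*\dot{\mathbb R}$, the embedding lifts to $j\colon W\to M[G*H*H']$. The filter on $j(\bbQ)$ generated by $j[H]$ belongs to the target model. It meets each $j(D_i)$ and interprets $j(\dot S_i)$ as $\dot S_i^H$. This set is stationary in $M[G*H]$, and so in $M[G*H*H']$. By elementarity, $W$ has a filter as required.

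By (\ref{safe}), this applies to all $\sigma$-closed orders. The forcing axiom for $\sigma$-closed orders with one stationary name implies that every stationary set preserving order is semi-proper \cite{FMS}. So (1) holds in full.

The first half of (2) follows from (1) and (\ref{safe}). For the second half, consider the statements that $\omega_1^W$ is countable, that a given set is nonstationary, and that some certified set is nonstationary. Each is $\Sigma_1$ in parameters from $H_{\aleph_2}^W$, the last by Lemma \ref{abs}. So an order which forces $\Sigma_1$-elementarity preserves stationary sets and soundness, and (1) applies.

For (3), every set has a sharp in $V$ because $\delta$ is supercompact, and this persists to set forcing extensions. By (2) and Lemma \ref{cover}, $\FA(\bbQ)$ holds in $W$ for every stationary set preserving $\bbQ$ with the covering property. This gives $\PFA^{++}$ and $\SRP$, and hence saturation. Since $\mathfrak c=\aleph_2$ in $W$, Lemma \ref{small} gives $\MM^{++}(\mathfrak c)$.

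Finally, $u_2=\omega_2$ in $W$ by (3) and Theorem \ref{woodin}. So stationary sets are certified by Lemma \ref{complete}, and certified sets are stationary by soundness. With Lemma \ref{abs}, this proves (4).
\end{proof}

\begin{remark}\label{notproper}\normalfont
If the ground model has a supercompact cardinal and satisfies {\sf CH}, then $u_2<\omega_2$ there. By Lemma \ref{cover} and Theorem \ref{woodin}, $\NS$ is not saturated in any proper extension of that model. So Theorem \ref{main}, unlike the main theorem of \cite{HLSW2}, cannot in general be achieved by a proper forcing.
\end{remark}

\section{The parameter}

It remains to prove part (3) of Theorem \ref{main2}. Throughout this section we assume $\SRP$, $\MA$ and that every set has a sharp, so the conclusions of Theorem \ref{woodin} hold.

Woodin \cite{Woodin} obtained the conclusion of the next lemma from $(*)$. The first half of our proof adapts Solovay's argument that, under {\sf AD}, every subset of $\omega_1$ is constructible from a real.

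\begin{lemma}\label{generate}
If $A\subseteq\omega_1$ is not constructible from a real, then every subset of $\omega_1$ belongs to $L[A,x]$ for some real $x$.
\end{lemma}

\begin{proof}
Let $\cK=\bigcup_{x\subseteq\omega}L[A,x]$. We first show that $\cK$ contains a stationary, co-stationary subset of $\omega_1$. Suppose not.

Then every $F\colon[\omega_1]^k\to2$ in $\cK$ has a homogeneous club, by induction on $k$. Indeed, given $F$ on $[\omega_1]^{k+1}$, each function $\beta\mapsto F(s\cup\{\beta\})$, for $s\in[\omega_1]^k$, takes a constant value $F'(s)$ on a club. The diagonal intersection of these clubs contains a club $D$ constructible from a real. Since $F'$ can be computed from $F$ and $D$, it belongs to $\cK$. Now intersect $D$ with a homogeneous club for $F'$.

For a real $x$, let $I_x$ be the club of countable Silver indiscernibles for $x$. A club in $L[x]$ contains a tail of $I_x$. So by Theorem \ref{woodin}, every club contains $I_x$ for all $x$ of sufficiently large Turing degree. Choose reals $x_0\le_Tx_1\le_T\cdots$ such that, for each $n$ and each Skolem term $t$, the club $I_{x_{n+1}}$ is homogeneous for the property
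\[t^{L_{\omega_1}[x_n]}(s)\in A\]
of increasing tuples $s$. Put $C=\bigcap_nI_{x_n}$.

We claim that each $\xi<\omega_1$ is definable in some $L_{\omega_1}[x_n]$ from $x_n$ and finitely many members of $C$. This is trivial if $\xi\in C$. Otherwise $\xi\notin I_{x_n}$ for some $n$. Then $\xi$ is the value of a term in $L_{\omega_1}[x_n]$ at members of $I_{x_n}$ below $\xi$ and members of $I_{x_n}$ above $\xi$. By remarkability, the latter can be taken from $C$. Applying induction to the former, and increasing $n$, proves the claim.

Let $w$ be the set of pairs $(n,t)$ for which the displayed property holds on $C$. By the claim, $A$ is the set of all $t^{L_{\omega_1}[x_n]}(s)$ with $(n,t)\in w$ and $s$ an increasing tuple from $C$. So $A$ is constructible from a real coding $w$ and $\langle x_n^\#:n<\omega\rangle$, a contradiction.

Fix a stationary, co-stationary $T\in\cK$, and fix distinct reals $r_\nu$ $(\nu<\omega_1)$. By Lemma \ref{srp} there are $\gamma_n<\omega_2$ $(n<\omega)$ such that, for club many $\nu$,
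\[r_\nu=\{n:f_{\gamma_n}(\nu)\in T\}.\]
Since $u_2=\omega_2$, some bijection $e$ from $\omega_1$ onto an ordinal above all the $\gamma_n$ is constructible from a real. So is the sequence $\langle e^{-1}(\gamma_n):n<\omega\rangle$. We can therefore choose the sequence $\langle f_{\gamma_n}:n<\omega\rangle$ to be constructible from a real. It follows that some $L[A,x]$ contains an $\omega_1$-sequence of distinct reals, and hence an almost disjoint sequence $\langle d_\alpha:\alpha<\omega_1\rangle$ of infinite subsets of $\omega$. By $\MA$, each subset of $\omega_1$ has the form $\{\alpha:y\cap d_\alpha\text{ is finite}\}$ for some real $y$, and so belongs to $\cK$.
\end{proof}

The ``only if'' direction of the next theorem is the boldface form of the argument of L\"ucke, Schindler and Schlicht \cite{LSS} for the parameter $\omega_1$.

\begin{thm}\label{param}
Assume $\SRP$, $\MA$ and that every set has a sharp. Suppose that $\NS$ is $\Pi_1$-definable over $H_{\aleph_2}$ in some parameter, and let $A\subseteq\omega_1$. Then $\NS$ is $\Pi_1$-definable over $H_{\aleph_2}$ from $A$, $\omega_1$ and some real if and only if $A$ is not constructible from a real.
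\end{thm}

\begin{proof}
Since $u_2=\omega_2$, each $\gamma<\omega_2$ is the value in some $L[z]$ of a Skolem term applied to countable indiscernibles, $\omega_1$, and finitely many of the next indiscernibles. The model generated from $z^\#$ by $\omega_1+\omega$ many indiscernibles is $\Sigma_1$-definable from $z^\#$ and $\omega_1$. So $\{\gamma\}$ is $\Sigma_1$-definable from $\omega_1$ and a real. If $P,B\subseteq\omega_1$ and $P\in L[B,x]$, then $P$ has position below $\omega_2$ in the canonical wellorder of $L[B,x]$. Hence $\{P\}$ is $\Sigma_1$-definable from $B$, $\omega_1$ and a real.

Suppose that $A$ is not constructible from a real. The given parameter can be taken to be a set $P\subseteq\omega_1$. By Lemma \ref{generate} and the previous paragraph, $\{P\}$ is $\Sigma_1$-definable from $A$, $\omega_1$ and a real. Substituting this into the $\Sigma_1$ definition of stationarity gives the required definition.

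Now suppose that $A$ is constructible from a real, and that stationarity is $\Sigma_1$-definable from $A$, $\omega_1$ and a real. By the first paragraph with $B=\emptyset$, stationarity is defined by a $\Sigma_1$ formula $\varphi(\cdot,\omega_1,y)$ for some real $y$. Take a stationary, co-stationary $S$ and a countable $X\prec H_{\aleph_2}$ containing $S$ and $y$. Let $N$ be the transitive collapse of $X$, and let $\bar S$ be the image of $S$. Using Theorem \ref{woodin}, form a generic iteration $j\colon N\to N^*$ of length $\omega_1$, putting the complement of the image of $\bar S$ into the generic filter at each step. The critical points form a club disjoint from $j(\bar S)$. But $N^*$ is transitive, $j(\omega_1^N)=\omega_1$, and $N^*\models\varphi(j(\bar S),\omega_1,y)$. So $\varphi(j(\bar S),\omega_1,y)$ holds in $H_{\aleph_2}$, a contradiction.
\end{proof}

The model $W$ of Theorem \ref{detail} satisfies the hypotheses of Theorem \ref{param}. This completes the proof of Theorem \ref{main2}.

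\end{document}
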